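\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,amsfonts,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mb}[1]{{\mathbf #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\oP}{\overline\Phi}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}

\begin{document}

\title[Low-lying spectrum of the REM dynamics]{Low-lying spectrum of the
Metropolis dynamics of the random energy model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the Metropolis, or the heat-bath, dynamics of the random energy
model on $\{-1,1\}^N$ at any inverse temperature $\beta>0$. Let $T_x$ be the
Gibbs weight of $x$ divided by the total weight of its neighbors. We prove
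that, simultaneously for all $k\le 2^N e^{-N^\epsilon}$, the $k$-th nonzero
eigenvalue of the generator is asymptotic to the inverse of the $k$-th
largest $T_x$. We deduce the density of states with its prefactor, Poisson
statistics at the edge of the spectrum, and a Weibull limit law for the
spectral gap under an explicit normalization. We also find the law of the
process on the scale of the relaxation time, uniformly in the initial
configuration, and with it the exact asymptotics of the mixing time.
\end{abstract}

\keywords{Random energy model, Metropolis dynamics, trap models, spectral
gap, density of states, mixing time, metastability}

\maketitle

\section{Introduction}
\label{sec1}

Derrida's random energy model (REM) \cite{der} is the simplest mean-field
spin glass, and its single spin-flip dynamics is a standard test for the
description of glassy relaxation by trap models.

In this model the points of $\{-1,1\}^N$ receive independent centered
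Gaussian energies of variance $N$. The Metropolis dynamics attempts to flip
each spin at rate one. It accepts every flip which lowers the energy, and it
accepts a flip which raises the energy by $\Delta$ with probability
$e^{-\beta\Delta}$. Configurations of very low energy act as traps. There
are exponentially many of them, and they produce exponentially many
exponentially small eigenvalues. The problem addressed here is to find these
eigenvalues.

The proposal that aging should be read from the bottom of the spectrum goes
back to M\'elin and Butaud \cite{mb}. Bovier and Faggionato \cite{bf} carried
it out for Bouchaud's trap model on the complete graph, whose generator can
be diagonalized. On the hypercube, the motion among the deepest traps is
understood for the random hopping dynamics \cite{bbg, fl}. In that dynamics
the rates ignore the energy of the target, so the process is a time change
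of the simple random walk.

For the Metropolis dynamics, aging was established by \v Cern\'y and Wassmer
\cite{cw} and by Gayrard \cite{gay}, and the time to equilibrium from a
uniform start was bounded by Mathieu and Picco \cite{mp}. The closest work on
the spectrum is that of Fontes, Isopi, Kohayakawa and Picco \cite{fikp}. They
proved that the spectral gap is $\exp\{-\beta\beta_c N + O(\sqrt{N\log
N})\}$, where $\beta_c=\sqrt{2\log 2}$, and they left open whether their
bounds on the correction are sharp. Later bounds for the generalized REM
\cite{nf}, for $p$-spin models \cite{kw} and for the quantum REM \cite{dm}
concern the exponential order of the gap or of the mixing time. To our
knowledge, no nonzero eigenvalue of the Metropolis generator has been
determined up to a constant factor. The general theory of \cite{begk}
expresses small eigenvalues through capacities, but it requires a separation
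between the metastable points and all other points. No such separation is
available here, since the depths of the traps form a continuum.

Our first result determines the lowest $2^Ne^{-N^\epsilon}$ eigenvalues up to
a factor $1+o(1)$, at every temperature. It follows that the spectral gap,
explicitly rescaled, has a Weibull limit law with exponent $\beta_c/\beta$.
It also follows that the density of states is locally a power law, whose
exponent is the aging exponent of \cite{gay} on the time scales where aging
occurs. The second result describes the process on the scale of the
relaxation time. From any initial configuration it stays put for an
exponential time, and afterwards it is in equilibrium.

The slowest modes do not sit on the ground states. The time needed to leave a
trap depends also on the energies of its neighbors. The slowest traps are
somewhat less deep than the ground state, but \emph{all} their $N$ neighbors
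have atypically high energy. These traps have negligible Gibbs weight at
every temperature, and the limit laws show no transition at $\beta_c$.

The method comes from the work of Jara, Landim and Teixeira \cite{jlt} on the
trap model on the torus. They observe the walk only on the deepest traps and
show that each trap communicates with the others only through its capacity,
so that the trace process lives on a complete graph. We prove a version of
this statement at the level of Dirichlet forms (Lemma \ref{sharp}), which
holds for exponentially many traps at once and can be inserted in the
min-max principle. The fast mixing of the simple random walk, used in
\cite{jlt}, is replaced by a Poincar\'e inequality on a sparse percolation
cluster of low-energy configurations.

We borrow two further ideas. The Poincar\'e inequality is proved by the
sprinkling method of Ajtai, Koml\'os and Szemer\'edi \cite{aks}, in the form
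given to it by Erde, Kang and Krivelevich \cite{ekk} for bond percolation. A
related inequality, on a much denser set, appears in \cite{cw}. The
comparison of small eigenvalues with the smallest exit rates has a precedent
in the work of Flegel \cite{fle} on random conductances in $\bb Z^d$.

\section{Notation and Results}
\label{sec2}

Let $V=\{-1,1\}^N$, endowed with the Hamming distance, and write $x\sim y$ if
$x$ and $y$ are at distance one. Let $\{g_x: x\in V\}$ be independent
standard Gaussian variables, with law $\bb P$ and expectation $\bb E$. The
energy of $x$ is $-\sqrt N g_x$. Fix $\beta>0$ and set
\begin{equation*}
b=\beta\sqrt N\;,\quad \tau_x=e^{b g_x}\;,\quad Z=\sum_{x\in V}\tau_x\;,
\quad \pi(x)=\frac{\tau_x}Z\;\cdot
\end{equation*}
We study the Markov process $\{X_t:t\ge0\}$ with generator
\begin{equation*}
(\mc Lf)(x)\;=\;\sum_{y\sim x} r(x,y)\,[f(y)-f(x)]\;,\qquad
r(x,y)=\frac{c(x,y)}{\tau_x}\;,
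\end{equation*}
where the conductances $c(x,y)=c(y,x)$ satisfy
\begin{equation}
\label{cond}
\frac{\tau_x\tau_y}{\tau_x+\tau_y}\;\le\; c(x,y)\;\le\;\min\{\tau_x,\tau_y\}\;.
\end{equation}
The upper bound gives the Metropolis dynamics and the lower bound gives the
heat-bath dynamics. In all cases $c(x,y)\ge\frac12\min\{\tau_x,\tau_y\}$ and
$\pi$ is reversible. Let $P_t$ be the semigroup, and let $\mb P_x$, $\mb E_x$
refer to the process started from $x$ in a fixed environment.

Denote by $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$ the eigenvalues of
$-\mc L$, and by $\psi_k$ corresponding eigenfunctions, orthonormal in
$L^2(\pi)$. The $\lambda_k$ are the min-max values of the quotient $\mc
E(f)/\sum_x\tau_xf(x)^2$, where
\begin{equation*}
\mc E(f)\;=\;\sum_{\{x,y\}:\,x\sim y}c(x,y)\,[f(y)-f(x)]^2\;.
\end{equation*}

We write $\varphi$, $\Phi$ for the standard Gaussian density and distribution
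function, $\oP=1-\Phi$, and $\gamma$ for Euler's constant. An event holds
\emph{with high probability} if its $\bb P$-probability tends to $1$ as
$N\uparrow\infty$.

\subsection{Small eigenvalues}

Define the \emph{trapping time} $T_x$ of a site $x$ by
\begin{equation*}
T_x\;=\;\frac{\tau_x}{S_x}\;,\qquad S_x\;=\;\sum_{y\sim x}\tau_y\;.
\end{equation*}
Label the sites $x_1,x_2,\dots$ so that the times $T^{(k)}=T_{x_k}$ decrease.

\begin{theorem}
\label{t1}
Fix $\beta>0$ and $0<\epsilon<1$. With high probability,
\begin{equation*}
\big|\,\lambda_k\,T^{(k)}-1\,\big|\;\le\;N^{-\epsilon/100}
\quad\text{for all}\quad 1\le k\le 2^Ne^{-N^\epsilon}\;.
\end{equation*}
\end{theorem}

\subsection{Spectral gap and density of states}

Let $\beta_c=\sqrt{2\log2}$, $\alpha=\beta_c/\beta$, and
\begin{equation*}
\begin{split}
\Lambda_N\;&=\;\max_{h\ge0}\Big\{\sqrt{2N\log[2\Phi(h)]}-h\Big\}\;,\\
\theta_N\;&=\;e^{-\gamma}\,
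\Big[\Gamma(1+\alpha)\,\sqrt{\beta_c}\,(N\log N)^{1/4}\Big]^{-1/\alpha}\,
e^{\beta\sqrt N\Lambda_N}\;.
\end{split}
\end{equation*}
We check in Subsection \ref{ss53} that $\Lambda_N=\beta_c\sqrt N-\sqrt{\log
N}+O(1/\sqrt{\log N})$.

\begin{theorem}
\label{t2}
Fix $\beta>0$. The point process $\sum_{k\ge1}\delta_{\theta_N\lambda_k}$
converges in distribution to the Poisson process on $[0,\infty)$ with
intensity $\alpha s^{\alpha-1}ds$. In particular,
\begin{equation*}
\lim_{N\to\infty}\bb P\big[\theta_N\lambda_1>s\big]\;=\;e^{-s^\alpha}\;,
\quad s\ge0\;.
\end{equation*}
Moreover, for each fixed $k\ge1$, $\pi(x_k)\,\psi_k(x_k)^2\to1$ and
$\pi(x_k)\to0$ in probability.
\end{theorem}

Thus $\psi_k$ is localized on the single site $x_k$, which the Gibbs measure
does not see. To describe the spectrum away from its edge, let $\mc
N(\lambda)$ be the number of $k\ge1$ such that $\lambda_k\le\lambda$, and for
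$0<u<N$ let
\begin{equation*}
\begin{split}
I_N(u)\;&=\;\min_{h\in\bb R}\Big\{\frac{(u+h)^2}2-N\log\Phi(h)\Big\}\;,\\
n^*(u)\;&=\;\frac{e^{-\gamma u/b}}{\Gamma(1+u/b)}\;
\frac{2^N\,e^{-I_N(u)}}{\sqrt u\;[2\log(N/u)]^{1/4}}\;\cdot
\end{split}
\end{equation*}

\begin{theorem}
\label{t3}
Fix $\beta>0$ and $0<\epsilon<1/2$. Let $u=u_N$ be a sequence such that
$N^\epsilon\le u\le\Lambda_N$ and $n^*(u)\to\infty$. Then, for each fixed
$s>0$,
\begin{equation*}
\frac{\mc N(s\,e^{-bu})}{s^{u/b}\;n^*(u)}\;\longrightarrow\;1
\quad\text{in probability.}
\end{equation*}
\end{theorem}

On the time scale $e^{bu}=e^{\kappa N}$ the exponent $u/b$ equals
$\kappa/\beta^2$. When $\kappa<\min\{\beta^2,\beta\beta_c\}$, this is the
parameter of the arcsine law proved in \cite{gay}.

\subsection{Metastable behavior and mixing time}

Let $\Vert\cdot\Vert$ be the total variation distance, let
$d(t)=\max_x\Vert P_t(x,\cdot)-\pi\Vert$, and let $t_{\rm
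mix}(\eta)=\inf\{t:d(t)\le\eta\}$.

\begin{theorem}
\label{t4}
Fix $\beta>0$. In probability,
\begin{equation*}
\sup_{t\ge\theta_N/N}\;\max_{x\in V}\;
\Big\Vert\,P_t(x,\cdot)-\big[e^{-t/T_x}\,\delta_x+(1-e^{-t/T_x})\,\pi\big]\,
\Big\Vert\;\longrightarrow\;0\;.
\end{equation*}
Consequently, $d(s/\lambda_1)\to e^{-s}$ for every $s>0$, and
$\lambda_1\,t_{\rm mix}(\eta)\to\log(1/\eta)$ for every $0<\eta<1$, both in
probability.
\end{theorem}

In particular there is no cutoff, and $t_{\rm
mix}(\eta)/[\theta_N\log(1/\eta)]$ converges in distribution to the Fr\'echet
law of index $\alpha$.

\section{Proof of the eigenvalue asymptotics}
\label{sec3}

This section derives Theorem \ref{t1} from two statements on the environment,
Propositions \ref{good} and \ref{moment}, which are proved in Sections
\ref{sec4} and \ref{sec5}. From now on $N$ is assumed to be large. The letters
$c$, $C$ stand for positive constants which depend only on $\beta$ and
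$\epsilon$.

\subsection{The landscape}

Set
\begin{equation*}
\sigma=\epsilon/15\;,\quad q=N^{\sigma/2}\;,\quad\delta=N^{-\sigma/5}\;,
\quad\mc U=[N^{5\sigma},2\sqrt N]\;.
\end{equation*}
Define four levels $h_1>h_2>h_3>h_4$ by $\oP(h_j)=N^{j\sigma-1}$. Since
$h_j\sim\sqrt{2(1-j\sigma)\log N}$, the differences $h_j-h_{j+1}$ tend to
infinity.

Let $\omega=\{x:g_x\ge h_1\}$. A connected component of a subset of $V$ is
called \emph{large} if it has at least $N^9$ sites. The \emph{core} $\mc C$ is
the union of the large components of $\omega$. For $f:V\to\bb R$, let $\bar f$
be the arithmetic mean of $f$ over $\mc C$.

Let $B_x$ be the set formed by $x$ and its neighbors. A site $y\sim x$ is
\emph{blocked} for $x$ if fewer than $q$ neighbors of $y$ belong to large
components of $\omega\setminus B_x$. Let $J_x$ be the set of sites blocked for
$x$. Note that $J_x$ is independent of $\{g_y:y\in B_x\}$, and that a neighbor
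of $x$ outside $J_x$ has at least $q$ neighbors in $\mc C$. Put
\begin{equation*}
M_x=\max_{y\sim x}g_y\;,\qquad
U_x=\max\Big(\{-1\}\cup\{g_y:y\sim x\,,\ y\notin J_x\}\Big)\;.
\end{equation*}

\begin{proposition}
\label{good}
There is a constant $C_1\ge1$ such that the following hold with high
probability.
\begin{enumerate}
\item[(i)] Every $x\in V$ has a neighbor $y\notin J_x$ such that $g_y\ge-1$.
\item[(ii)] For all $f:V\to\bb R$,
\[
\sum_{z\in\mc C}[f(z)-\bar f]^2\;\le\; N^{C_1}e^{-bh_2}\,\mc E(f)\;.
\]
\item[(iii)] $\pi\{x:M_x\le h_3\}\le e^{-N^\sigma}$ and
$\max_x|g_x|\le\frac32\sqrt N$.
\end{enumerate}
\end{proposition}

Denote by $\Omega_N$ the event on which (i)--(iii) hold.

A site $x$ is \emph{regular} if $J_x$ is empty, $M_x\le h_3$, and $g_z\le
N^{5\sigma}/2$ for all $z$ at distance two from $x$. Let $\mc R$ be the set of
regular sites with $g_x>N^{5\sigma}/2$. Distinct sites of $\mc R$ are at
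distance at least three. For $u\in\mc U$, let $u^-=u-(C_1+4)b^{-1}\log N$ and
\begin{equation*}
\begin{split}
&\mc A(u)=\{x:T_x>e^{bu}\}\;,\qquad n(u)=\bb E\,|\mc A(u)|\;,\\
&\mc D(u)=\big\{x:g_x>u^-+\min\{U_x,h_2\}\big\}\;,\qquad
\mc B(u)=\{x\in\mc D(u):x\text{ is not regular}\}\;.
\end{split}
\end{equation*}
Since $U_x\ge-1$, we have $\mc D(u)\setminus\mc B(u)\subset\mc R$. On
$\Omega_N$ we have $U_x\le M_x$, and hence $\mc A(u)\subset\mc D(u)$.

\begin{proposition}
\label{moment}
For all $u\in\mc U$,
\begin{equation*}
\bb E\,|\mc B(u)|\;\le\;e^{-cN^\sigma}\,n(u)\;,\qquad n'(u)\;\le\;-\,n(u)/2\;.
\end{equation*}
Moreover, $n(N^{5\sigma}+1)\ge2^Ne^{-N^{10\sigma}}$.
\end{proposition}

\subsection{Capacity estimates}

The results of this subsection are deterministic statements on $\Omega_N$. The
first covers all sites and loses a power of $N$. The second covers only $\mc
R$ and is sharp.

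\begin{lemma}
\label{rough}
Let $\kappa_x=\exp(b\min\{g_x,U_x,h_2\})$. On $\Omega_N$, for all $f$,
\begin{equation*}
\sum_{x\in V}\kappa_x\,[f(x)-\bar f]^2\;\le\;N^{C_1+3}\,\mc E(f)\;.
\end{equation*}
\end{lemma}

\begin{proof}
Given $x$, choose by (i) a neighbor $y\notin J_x$ with $g_y=U_x$, and a
neighbor $z\in\mc C$ of $y$. Both $c(x,y)$ and $c(y,z)$ are at least
$\kappa_x/2$. Therefore $\kappa_x[f(x)-\bar f]^2$ is at most
\begin{equation*}
6\,c(x,y)[f(x)-f(y)]^2+6\,c(y,z)[f(y)-f(z)]^2+3\,e^{bh_2}[f(z)-\bar f]^2\;.
\end{equation*}
As $x$ varies, an edge appears at most $2N+2$ times and a site $z$ at most
$N^2$ times. Sum over $x$ and apply (ii).
\end{proof}

\begin{lemma}
\label{sharp}
On $\Omega_N$, for all $f$,
\begin{equation*}
\sum_{x\in\mc R}S_x\,[f(x)-\bar f]^2\;\le\;(1+\delta)\,\mc E(f)\;.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\mc Y$ be the set of neighbors of $\mc R$. A site $y\in\mc Y$ satisfies
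$g_y\le h_3$, so it is not in $\mc C$. It has at least $q$ neighbors $z\in\mc
C$, and $c(y,z)\ge\tau_y/2$ for each of them. Averaging over these neighbors,
\begin{equation*}
\tau_y[f(y)-\bar f]^2\;\le\;\frac4q\sum_{z\in\mc C,\,z\sim y}c(y,z)[f(y)-f(z)]^2
\;+\;2e^{bh_3}\sum_{z\in\mc C,\,z\sim y}[f(z)-\bar f]^2\;.
\end{equation*}
Sum over $y$ and use (ii) to get
\begin{equation}
\label{shell}
\sum_{y\in\mc Y}\tau_y[f(y)-\bar f]^2\;\le\;
\Big\{\frac4q+2N^{C_1+1}e^{-b(h_2-h_3)}\Big\}\,\mc E(f)\;\le\;\frac5q\,\mc E(f)\;.
\end{equation}
If $x\in\mc R$ and $y\sim x$, then $\tau_y/\tau_x\le1/q$, so that by
\eqref{cond}
\begin{equation}
\label{exit}
c(x,y)\;\le\;\tau_y\;\le\;(1+1/q)\,c(x,y)\;.
\end{equation}
The sum in the statement equals $\sum_{x\in\mc R}\sum_{y\sim
x}\tau_y[f(x)-\bar f]^2$. Write $f(x)-\bar f=[f(x)-f(y)]+[f(y)-\bar f]$. Each
$y\in\mc Y$ has exactly one neighbor in $\mc R$. By Minkowski's inequality,
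\eqref{shell} and \eqref{exit}, the sum is at most
$\{\sqrt{1+1/q}+\sqrt{5/q}\}^2\,\mc E(f)$. Since $q^{-1/2}=o(\delta)$, the
lemma follows.
\end{proof}

Lemma \ref{sharp} is the form taken here by the reduction of \cite{jlt}.
Indeed, a function $f$ on $\mc R$, extended by a constant $m$, has energy at
most $\sum_{x\in\mc R}S_x[f(x)-m]^2$. Hence the Dirichlet form of the trace of
$X$ on $\mc R$ is within a factor $1+\delta$ of $\min_m\sum_{x\in\mc
R}S_x[f(x)-m]^2$. The latter is the Dirichlet form of the walk on the complete
graph which waits a mean time $T_x$ at $x$ and then moves to $x'$ with
probability proportional to $S_{x'}$.

\begin{corollary}
\label{key}
On $\Omega_N$, for all $u\in\mc U$ and all $f$,
\begin{equation*}
\sum_{x\notin\mc A(u)\cup\mc B(u)}\tau_x\,[f(x)-\bar f]^2
\;\le\;(1+2\delta)\,e^{bu}\,\mc E(f)\;.
\end{equation*}
\end{corollary}

\begin{proof}
If $x\notin\mc D(u)$, then $\tau_x\le
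e^{bu^-}\kappa_x=N^{-C_1-4}e^{bu}\kappa_x$. By Lemma \ref{rough}, these sites
contribute at most $N^{-1}e^{bu}\mc E(f)$. The remaining sites of the sum
belong to $\mc R$ and satisfy $\tau_x\le e^{bu}S_x$. Apply Lemma \ref{sharp}
to them.
\end{proof}

\subsection{Counting eigenvalues}

\begin{lemma}
\label{count}
On $\Omega_N$, for all $u\in\mc U$ and $1\le k<2^N$,
\begin{equation*}
\begin{aligned}
&\lambda_k\;\ge\;(1+2\delta)^{-1}e^{-bu}
&&\text{if}\quad k>|\mc A(u)|+|\mc B(u)|\;,\\
&\lambda_k\;\le\;(1+\delta)\,e^{-bu}
&&\text{if}\quad k\le|\mc A(u)|-|\mc B(u)|\;.
\end{aligned}
\end{equation*}
\end{lemma}

\begin{proof}
In the first case, the functions which vanish on $\mc A(u)\cup\mc B(u)$ and
satisfy $\bar f=0$ form a space of codimension at most $k$. The bound follows
from Corollary \ref{key} and the min-max principle.

In the second case, let $A=\mc A(u)\setminus\mc B(u)\subset\mc R$, and let $f$
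be supported on $A$. No two sites of $A$ are adjacent, so $\mc E(f)\le\sum_x
S_xf(x)^2\le e^{-bu}\sum_x\tau_xf(x)^2$. By the Cauchy--Schwarz inequality,
\begin{equation*}
\sum_x\tau_x[f(x)-\pi(f)]^2\;\ge\;[1-\pi(A)]\sum_x\tau_xf(x)^2\;,
\end{equation*}
and $\pi(A)\le e^{-N^\sigma}$ by (iii). The functions $f-\pi(f)$ form a space
of dimension $|A|\ge k$ which is orthogonal to the constants. The min-max
principle gives the second bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Consider the points $u_i=N^{5\sigma}+iN^{-2}$ of $\mc U$, and let
$\Delta_i=|\mc A(u_i)|-|\mc A(u_{i+1})|$. We claim that, with high
probability,
\begin{equation}
\label{slack}
|\mc B(u_i)|\;\le\;\min\{\Delta_{i-1},\Delta_i\}
\quad\text{for all $i\ge1$ such that $u_{i+1}\in\mc U$}\;.
\end{equation}

If $n(u_i)\le N^{10}$, then by Proposition \ref{moment} the set $\mc B(u_i)$
is empty, except with probability $N^{10}e^{-cN^\sigma}$.

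Suppose that $n(u_i)>N^{10}$. By the same proposition, $\Delta_{i-1}$ and
$\Delta_i$ have mean at least $n(u_i)/(3N^2)$. Each is a sum of indicators
indexed by $V$, and indicators at distance three or more are independent. The
variance is thus at most $N^2$ times the mean. By Chebyshev's inequality, both
variables exceed $n(u_i)/(6N^2)$ except with probability $24N^{-6}$. By
Markov's inequality, $|\mc B(u_i)|\le n(u_i)/(6N^2)$ except with probability
$6N^2e^{-cN^\sigma}$. There are $O(N^{5/2})$ values of $i$, so \eqref{slack}
follows.

The same variance bound and the last assertion of Proposition \ref{moment}
show that $|\mc A(u_2)|\ge2^Ne^{-N^\epsilon}$ with high probability. On
$\Omega_N$, we also have $b^{-1}\log T^{(1)}\le\frac32\sqrt N+1$. Hence, for
each $1\le k\le2^Ne^{-N^\epsilon}$ there is $i\ge2$, with $u_{i+3}\in\mc U$,
such that
\begin{equation*}
e^{bu_i}<T^{(k)}\le e^{bu_{i+1}}\;,\quad\text{that is,}\quad
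|\mc A(u_{i+1})|<k\le|\mc A(u_i)|\;.
\end{equation*}
By \eqref{slack},
\begin{equation*}
|\mc A(u_{i+2})|+|\mc B(u_{i+2})|\;<\;k\;\le\;|\mc A(u_{i-1})|-|\mc B(u_{i-1})|\;.
\end{equation*}
Apply Lemma \ref{count} at $u_{i+2}$ and at $u_{i-1}$. Since
$bN^{-2}=o(\delta)$, we obtain $|\lambda_kT^{(k)}-1|\le3\delta\le
N^{-\epsilon/100}$.
\end{proof}

\section{Percolation estimates}
\label{sec4}

The purpose of this section is to prove Proposition \ref{good}. We use the
numerical bounds $1/7<\Phi(-1)<1/6$.

\subsection{Blocked neighbors}

\begin{lemma}
\label{blocked}
For all $x\in V$ and all integers $1\le j\le N/4$, $\bb P[\,|J_x|\ge j\,]\le
e^{-cjN^\sigma}$.
\end{lemma}

\begin{proof}
Let $x^i$, $x^{ii'}$ be the sites obtained from $x$ by flipping the indicated
coordinates. Fix a set $I$ of $j$ coordinates and let
$D=\lceil10/\sigma\rceil$. Among the other coordinates choose disjoint sets
$I_0,I_1,\dots,I_D$, with $|I_0|=\lfloor N/4\rfloor$ and $|I_l|=\lfloor
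N/(2D)\rfloor$ for $l\ge1$.

For $i\in I$ and $i'\in I_0$, consider the tree rooted at $x^{ii'}$ whose
$l$-th generation, $l\le D$, is obtained from the root by flipping one
coordinate in each of $I_1,\dots,I_l$. These trees are pairwise disjoint and
do not meet $B_x$.

Given that a root is in $\omega$, the sites joined to it inside $\omega$ along
its tree form a Galton--Watson process. The offspring law is binomial, with
mean at least $N^\sigma/(3D)$. By Chebyshev's inequality, with probability
$1-o(1)$ each generation is at least $N^\sigma/(6D)$ times larger than the
previous one. In that case generation $D$ has more than $N^9$ sites.

It follows that the numbers of neighbors of $x^i$, $i\in I$, in large
components of $\omega\setminus B_x$ dominate independent binomial variables
with parameters $\lfloor N/4\rfloor$ and $N^{\sigma-1}/2$. By the Chernoff
bound, all of them are smaller than $q$ with probability at most
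$e^{-cjN^\sigma}$. There are at most $N^j$ choices of $I$, and this factor is
absorbed by reducing $c$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{good}, assertions {\rm (i)} and {\rm (iii)}]
By Lemma \ref{blocked} and the independence of $J_x$ from the variables $g_y$,
$y\sim x$, assertion (i) fails at a given $x$ with probability at most
$e^{-cN^{1+\sigma}}+6^{-3N/4}$. This is $o(2^{-N})$.

The bound on $\max_x|g_x|$ follows from a union bound, as $3/2>\beta_c$. To
bound the Gibbs weight, recall that $V$ is bipartite, and let $Z_x$ be the
total weight of the class of $x$. Then $\pi(x)\le\tau_x/Z_x$, and this ratio
is independent of $M_x$. Hence
\begin{equation*}
\bb E\,\pi\{x:M_x\le h_3\}\;\le\;2\,\Phi(h_3)^N\;\le\;2e^{-N^{3\sigma}}\;,
\end{equation*}
and Markov's inequality completes the proof.
\end{proof}

\subsection{Poincar\'e inequality on the core}

We need two standard facts. First, the number of edges between a set $W\subset
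V$ and its complement is at least $\min\{|W|,|W^c|\}$. The second is Cheeger's
inequality \cite{moh}. Suppose that a finite graph has degrees at most
$\Delta$, and that every set $I$ containing at most half of its vertices has
at least $\iota|I|$ boundary edges. Then, for every function $F$,
\begin{equation}
\label{cheeger}
\min_{m\in\bb R}\sum_i[F(i)-m]^2\;\le\;\frac{2\Delta}{\iota^2}
\sum_{\{i,j\}:\,i\sim j}[F(i)-F(j)]^2\;.
\end{equation}
The argument below follows the scheme of \cite{aks, ekk}.

\begin{proof}[Proof of Proposition \ref{good}, assertion {\rm (ii)}]
Condition on $\omega$. By (i), we may assume that every site is within
distance two of $\mc C$, an event which depends only on $\omega$. Call a site
$x$ \emph{open} if $g_x\ge h_2$. The sites of $\omega$ are open. The others are
open independently, each with probability at least $1/N$.

Partition $\mc C$ into connected \emph{pieces} $Q_1,\dots,Q_L$ with
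$N^9\le|Q_i|\le N^{11}$. To do so, take a rooted spanning tree of each large
component. Remove repeatedly a minimal full subtree with at least $N^9$ sites;
it has at most $N^{10}$ sites. Attach the leftover, which has fewer than $N^9$
sites, to the last subtree removed.

For each $x\in V$ fix a path of length at most two from $x$ to a piece, taking
the trivial path if $x\in\mc C$. Let $V_i\supset Q_i$ be the set of sites
whose path ends in $Q_i$.

Fix $I\subset\{1,\dots,L\}$ with $1\le k=|I|\le L/2$. The set $\bigcup_{i\in
I}V_i$ and its complement both have at least $kN^9$ sites, so at least $kN^9$
edges join them. Such an edge, together with the paths of its two endpoints,
gives a walk of length at most five from a piece in $I$ to a piece outside
$I$. A given site lies on at most $N^3$ of these walks. We may therefore
select $kN^6/6$ of them which are vertex-disjoint.

Each selected walk has at most four sites outside $\omega$. The walks are thus
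open independently, each with probability at least $N^{-4}$. By the Chernoff
bound, fewer than $k$ of them are open with probability at most
$e^{-kN^2/48}$. There are at most $2^{Nk}$ sets $I$ of size $k$. Hence, with
high probability, every $I$ with $|I|\le L/2$ is joined to its complement by
$|I|$ vertex-disjoint open walks of length at most five.

Work on this event. Declare $i$ and $j$ adjacent if an open walk of length at
most five joins $Q_i$ to $Q_j$. The resulting graph satisfies the hypotheses
of \eqref{cheeger} with $\Delta=N^{16}$ and $\iota=N^{-11}$.

Choose $o_i\in Q_i$. Each $x\in Q_i$ is joined to $o_i$ by a path inside
$Q_i$. If $i$ and $j$ are adjacent, $o_i$ is joined to $o_j$ by an open path
of length at most $3N^{11}$ which stays within distance five of $Q_i\cup Q_j$.
A given edge of $V$ belongs to at most $N^C$ of all these paths. Apply
\eqref{cheeger} to $F(i)=f(o_i)$, and the Cauchy--Schwarz inequality along the
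paths. We obtain
\begin{equation*}
\min_{m\in\bb R}\sum_{z\in\mc C}[f(z)-m]^2\;\le\;N^C
\sum_{x\sim y\ \text{open}}[f(x)-f(y)]^2\;.
\end{equation*}
The minimum is attained at $m=\bar f$, and an edge between open sites has
conductance at least $e^{bh_2}/2$. This proves (ii).
\end{proof}

\section{Distribution of the trapping times}
\label{sec5}

Here we prove Proposition \ref{moment} and Theorems \ref{t2} and \ref{t3}. Fix
a site $x$ and write $M=M_x$, $G=b^{-1}\log S_x$, so that $M\le G\le
M+b^{-1}\log N$. Since $g_x$ is independent of $G$,
\begin{equation*}
p(u)\;:=\;2^{-N}n(u)\;=\;\bb E\,\oP(u+G)\;.
\end{equation*}
Ratios of Gaussian tails are estimated by integrating the classical bounds
\begin{equation}
\label{hazard}
s\;\le\;\frac{\varphi(s)}{\oP(s)}\;\le\;1+\max\{s,0\}\;,\quad s\in\bb R\;.
\end{equation}

\subsection{Irregular traps}

\begin{lemma}
\label{local}
Uniformly in $u\in\mc U$,
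\begin{gather}
p(u)\;\ge\;e^{-2N^{4\sigma}}\,\oP(u+h_4+1)\;\ge\;e^{-3N}\;,\label{l1}\\
\oP(u+h_3-1)\;\le\;e^{-u/2}\,p(u)\;,\label{l2}\\
\bb E\big[\oP(u+G)\,\mb 1\{0\le M\le h_3\}\big]\;=\;(1+o(1))\,p(u)\;.\label{l3}
\end{gather}
\end{lemma}

\begin{proof}
The event $\{M\le h_4\}$ has probability at least $e^{-2N^{4\sigma}}$, which
gives \eqref{l1}. By \eqref{hazard}, $\oP(u+h_3-1)\le e^{-u}\,\oP(u+h_4+1)$.
Since $u\ge N^{5\sigma}$, this and \eqref{l1} give \eqref{l2}.

By \eqref{l2}, the event $\{M>h_3\}$ contributes $o(p(u))$ to $p(u)$. The
event $\{M<0\}$ contributes at most $\Phi(-3)^N+2^{-N}\oP(u-3)$. Now
$\Phi(-3)<e^{-6}$, while $\oP(u-3)\le e^{o(N)}p(u)$ by \eqref{hazard} and
\eqref{l1}. This proves \eqref{l3}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{moment}]
The last assertion follows from \eqref{l1}. By \eqref{hazard} and \eqref{l3},
\begin{equation*}
-p'(u)\;=\;\bb E\,\varphi(u+G)\;\ge\;\bb E\big[\oP(u+G)\,\mb 1\{M\ge0\}\big]
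\;\ge\;p(u)/2\;.
\end{equation*}

It remains to bound $\bb P[x\in\mc B(u)]$. Let $\hat M=\max\{M,-1\}$ and
\begin{equation*}
\hat p(u)\;=\;\bb E\,\oP\big(u^-+\min\{\hat M,h_2\}\big)\;.
\end{equation*}
On $\{M>h_3\}$ the integrand is at most $\oP(u+h_3-1)$. On $\{M\le h_3\}$ it
is at most $\oP(u^-+M)$, which by \eqref{hazard} is at most $N^C\,\oP(u+G)$.
In view of \eqref{l2},
\begin{equation}
\label{phat}
\hat p(u)\;\le\;N^C\,p(u)\;.
\end{equation}

There are three ways for $x$ to belong to $\mc B(u)$. In the first two $J_x$
is empty, so that $U_x=\hat M$.

If $J_x$ is empty and $M>h_3$, then $g_x>u+h_3-1$. By \eqref{l2}, this has
probability at most $e^{-u/2}p(u)$.

The second possibility is that $J_x$ is empty and that $g_z>N^{5\sigma}/2$ for
some $z$ at distance two from $x$. By independence, this case has probability
at most $N^2\,\oP(N^{5\sigma}/2)\,\hat p(u)$.

The third possibility is that $J_x$ is not empty. Condition on $J_x$ and let
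$j=|J_x|$. For $h\ge-1$,
\begin{equation*}
\bb P[\,U_x\le h\mid J_x\,]\;=\;\Phi(h)^{N-j}\;\le\;7^j\,\bb P[\,\hat M\le h\,]\;,
\end{equation*}
and for $h<-1$ both probabilities vanish. The function
$h\mapsto\oP(u^-+\min\{h,h_2\})$ is positive and nonincreasing, so $\bb
P[x\in\mc D(u)\mid J_x]\le7^j\hat p(u)$. By Lemma \ref{blocked}, the third
case has probability at most
\begin{equation*}
\sum_{1\le j\le N/4}7^j\,e^{-cjN^\sigma}\,\hat p(u)\;+\;e^{-cN^{1+\sigma}}\;.
\end{equation*}

By \eqref{phat} and \eqref{l1}, the three bounds add up to at most
$e^{-cN^\sigma}p(u)$, with a smaller constant $c$.
\end{proof}

\subsection{Exact tail}

\begin{lemma}
\label{tail}
Uniformly in $u\in\mc U$, $n(u)=(1+o(1))\,n^*(u)$. Uniformly over
$|v|\le(\log N)^2$ and $u$ such that $u$ and $u+v/b$ belong to $\mc U$,
\begin{equation}
\label{shift}
n(u+v/b)\;=\;(1+o(1))\,e^{-vu/b}\,n(u)\;.
\end{equation}
\end{lemma}

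\begin{proof}
On $\{0\le M\le h_3\}$ we have $G=O(\sqrt{\log N})$. By \eqref{hazard}, on this
event and uniformly over $|v|\le(\log N)^2$,
\begin{equation}
\label{ratio}
\oP(u+G+v/b)\;=\;(1+o(1))\,e^{-vu/b}\;\oP(u+G)\;.
\end{equation}
Together with \eqref{l3}, this proves \eqref{shift}.

To prove the first assertion it suffices to consider a sequence $u=u_N\in\mc
U$ such that $u/b$ converges, say to $a\in[0,2/\beta]$. Let $\xi$ be the
logarithm of an independent exponential variable of mean one. Then $\bb
E\,e^{a\xi}=\Gamma(1+a)$ and $\bb E\,\xi=-\gamma$. We compute in two ways the
quantity
\begin{equation*}
\tilde p\;=\;\bb P[\,g_x>u+G-\xi/b\,]\;=\;\bb E\,\oP(u+G-\xi/b)\;.
\end{equation*}

By \eqref{hazard}, $\oP(s-\xi/b)\le(1+e^{C\xi})\,\oP(s)$ for all $s\le3\sqrt
N$, and $e^{C\xi}$ is integrable. The event $\{M>h_3\}$ therefore contributes
at most $C\,\oP(u+h_3)$ to $\tilde p$, and this is $o(p(u))$ by \eqref{l2}.
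The event $\{M<0\}$ contributes $o(p(u))$ by \eqref{l3}. On the remaining
event, apply \eqref{ratio} with $v=-\xi$ and dominated convergence. We get
\begin{equation}
\label{way1}
\tilde p\;=\;(1+o(1))\,\Gamma(1+a)\,p(u)\;.
\end{equation}

On the other hand, the $\tau_y$ are independent, so
\begin{equation*}
\bb P[\,G-\xi/b<h\,]\;=\;\bb E\exp\{-S_xe^{-bh}\}\;=\;\Psi(h)^N\;,
\end{equation*}
where $\Psi(h)=\bb E\exp\{-e^{b(g_x-h)}\}=\bb E\,\Phi(h+\xi/b)$. Hence
\begin{equation}
\label{way2}
\tilde p\;=\;\int_{\bb R}\varphi(u+h)\,\Psi(h)^N\,dh\;.
\end{equation}
The function $\Psi$ is the distribution function of a sum of two independent
variables with log-concave densities. By Pr\'ekopa's theorem \cite{pre} it is
log-concave, and so is the integrand in \eqref{way2}.

The strictly convex function $\Xi(h)=(u+h)^2/2-N\log\Phi(h)$ attains its
minimum $I_N(u)$ at the solution $h_*$ of $u+h=N\varphi(h)/\Phi(h)$. Since
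$u\in\mc U$, we have $h_*\to\infty$ and $h_*\le\sqrt{2\log N}$. Therefore
\begin{equation}
\label{hstar}
N\varphi(h_*)\sim u\;,\qquad h_*\sim\sqrt{2\log(N/u)}\;.
\end{equation}
Let $h=h_*+s/\sqrt{uh_*}$, with $s$ in a bounded set. Then
$\varphi(h)\sim\varphi(h_*)$ and $\Xi''(h)\sim Nh\varphi(h)\sim uh_*$, so that
\begin{equation*}
\Xi(h)\;=\;I_N(u)+s^2/2+o(1)\;.
\end{equation*}
Moreover, $|\Phi(h+\xi/b)-\Phi(h)|\le b^{-1}\varphi(h)\,|\xi|\,e^{h|\xi|/b}$,
and $\bb E\,e^{|\xi|/2}<\infty$. By dominated convergence,
$\Psi(h)-\Phi(h)=b^{-1}\varphi(h)\,(-\gamma+o(1))$. By \eqref{hstar}, it
follows that $[\Psi(h)/\Phi(h)]^N\to e^{-\gamma a}$.

As a function of $s$, the integrand in \eqref{way2}, multiplied by
$e^{I_N(u)}$, thus converges pointwise to $e^{-\gamma a}\varphi(s)$. Being
log-concave, it is eventually dominated by $Ce^{-c|s|}$. Hence
\begin{equation*}
\tilde p\;=\;(1+o(1))\,\frac{e^{-\gamma a}\,e^{-I_N(u)}}{\sqrt{uh_*}}\;\cdot
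\end{equation*}
Compare with \eqref{way1} and use \eqref{hstar}.
\end{proof}

\subsection{Poisson statistics}
\label{ss53}

Let $u\in\mc U$. Two adjacent sites cannot both belong to $\mc A(u)$. If $y$ is
at distance two from $x$ and $y\in\mc A(u)$, then $g_y>u-1$ or $M_y<-1$. Since
$g_y$ is independent of $T_x$,
\begin{equation*}
\bb P[\,x,y\in\mc A(u)\,]\;\le\;p(u)\,\oP(u-1)+6^{-N}\;.
\end{equation*}
Summing over the pairs $(x,y)$ at distance one or two,
\begin{equation}
\label{pairs}
\sum_{(x,y)}\bb P[\,x,y\in\mc A(u)\,]\;=\;o\big(1+n(u)\big)\;.
\end{equation}
Recall also that $T_x$ is independent of the family of all $T_y$ with $y$ at
distance three or more from $x$.

\begin{proof}[Proof of Theorem \ref{t3}]
By \eqref{pairs}, the variance of $|\mc A(u')|$ is $O(1+n(u'))$ for $u'\in\mc
U$. Let $u_\pm=u-b^{-1}\log s\pm2N^{-\epsilon/100}/b$. By Lemma \ref{tail},
$n(u_\pm)\sim s^{u/b}n^*(u)$, which tends to infinity. Hence $|\mc
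A(u_\pm)|/[s^{u/b}n^*(u)]\to1$ in probability.

Furthermore, $p(u_-)\le\oP(u_--1)+6^{-N}=o(e^{-N^\epsilon})$. With high
probability, Theorem \ref{t1} thus applies to all $k\le|\mc A(u_-)|+1$, and it
gives
\begin{equation*}
|\mc A(u_+)|\;\le\;\mc N(s\,e^{-bu})\;\le\;|\mc A(u_-)|\;.
\end{equation*}
The theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Take $\epsilon=1/2$ in the previous sections. By the definition of
$\Lambda_N$, we have $(\Lambda_N+h)^2/2\ge N\log[2\Phi(h)]$ for all $h\in\bb
R$, with equality at the maximizer. Hence $I_N(\Lambda_N)=N\log2$, and the
maximizer is the point $h_*$ associated with $u=\Lambda_N$. Clearly
$\Lambda_N\sim\beta_c\sqrt N$. By \eqref{hstar}, $h_*^2=\log N+O(1)$ and
$N\,\oP(h_*)\sim\beta_c\sqrt N/h_*$. Thus
\begin{equation*}
\Lambda_N\;=\;\beta_c\sqrt N-h_*-\frac{1+o(1)}{h_*}
\;=\;\beta_c\sqrt N-\sqrt{\log N}+O\Big(\frac1{\sqrt{\log N}}\Big)\;.
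\end{equation*}
By Lemma \ref{tail},
\begin{equation*}
n(\Lambda_N)\;\sim\;\frac{e^{-\gamma\alpha}}
{\Gamma(1+\alpha)\sqrt{\beta_c}\,(N\log N)^{1/4}}
\;=\;\big(\theta_N\,e^{-b\Lambda_N}\big)^\alpha\;.
\end{equation*}
Since $\Lambda_N/b=\alpha+O(\sqrt{\log N/N})$, \eqref{shift} yields
\begin{equation}
\label{edge}
\bb E\,\big|\{x:T_x>\theta_N/s\}\big|\;=\;(1+o(1))\,s^\alpha
\quad\text{uniformly for }N^{-5}\le s\le N^5\;.
\end{equation}

Let $K\subset[0,\infty)$ be a finite union of bounded intervals, and let $W$
be the number of sites $x$ such that $\theta_N/T_x\in K$. By \eqref{edge},
$\bb E\,W\to\int_K\alpha s^{\alpha-1}ds$. We apply the Chen--Stein bound
\cite[Theorem 1]{agg}. For our dependence structure, it says that the total
variation distance between $W$ and a Poisson variable of the same mean is at
most a constant times the sum of $N^22^{-N}(\bb E\,W)^2$ and of the expected
number of pairs of counted sites at distance one or two. By \eqref{pairs}, this
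tends to zero.

Means and void probabilities therefore converge. By Kallenberg's criterion
\cite[Chapter 16]{kal}, $\sum_x\delta_{\theta_N/T_x}$ converges to the Poisson
process of the statement. Equivalently, the variables $\theta_N/T^{(k)}$
converge jointly to its ordered points. By Theorem \ref{t1}, so do the
variables $\theta_N\lambda_k$.

We turn to the eigenfunctions. Let
\begin{equation*}
t_0=\theta_NN^{-5}\;,\quad u^0=b^{-1}\log t_0\;,\quad A=\mc A(u^0)\;.
\end{equation*}
By \eqref{edge} and Propositions \ref{good} and \ref{moment}, with high
probability $\Omega_N$ occurs and
\begin{equation}
\label{top}
\mc B(u^0)=\emptyset\;,\quad A\subset\mc R\;,\quad|A|\le N^{5\alpha+1}\;,
\quad\pi(A)\le e^{-N^\sigma}\;.
\end{equation}
For fixed $k$, $x_k\in A$ with high probability, so $\pi(x_k)\to0$.

Let $e_k=\pi(x_k)^{-1/2}\mb 1_{\{x_k\}}$ and $w_{kj}=\<e_k,\psi_j\>_\pi^2$. We
show by induction that $w_{kk}\to1$ in probability. We have
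$w_{k0}=\pi(x_k)\to0$. For $1\le j<k$, Bessel's inequality and the induction
hypothesis give $w_{kj}\le1-w_{jj}\to0$. Moreover, $\sum_jw_{kj}=1$ and
\begin{equation*}
\sum_j\lambda_j\,w_{kj}\;=\;\sum_{y\sim x_k}r(x_k,y)\;\le\;\frac1{T^{(k)}}
\;=\;(1+o(1))\,\lambda_k\;.
\end{equation*}
Hence $(\lambda_{k+1}/\lambda_k-1)\sum_{j>k}w_{kj}\to0$. The ratio
$\lambda_{k+1}/\lambda_k$ converges in distribution to a variable which is
almost surely larger than one. Therefore $w_{kk}=\pi(x_k)\psi_k(x_k)^2\to1$.
\end{proof}

\section{Metastable behavior}
\label{sec6}

It remains to prove Theorem \ref{t4}. We keep the notation $t_0$, $u^0$, $A$
of the previous proof, and we work on the event where $\Omega_N$ and
\eqref{top} hold. All error terms in this section are deterministic on that
event. Let $t_1=N^2t_0=\theta_NN^{-3}$. By Corollary \ref{key}, for all $f$,
\begin{equation}
\label{outside}
\sum_{x\notin A}\tau_x\,[f(x)-\bar f]^2\;\le\;2\,t_0\,\mc E(f)\;.
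\end{equation}

As in \cite{jlt}, the argument rests on a separation of time scales: by time
$t_1$ the process has reached equilibrium but has not hit $A$.

\subsection{Hitting times and trace process}

Let $H_A$ be the hitting time of $A$.

\begin{lemma}
\label{hit}
For all $z\notin A$, $\mb P_z[H_A\le t_1]\le9/q$.
\end{lemma}

\begin{proof}
Let $F(z)=\mb E_z[e^{-H_A/t_1}]$. Then $F=1$ on $A$ and $\mc LF=F/t_1$ off
$A$. Thus $F$ minimizes $\mc E(f)+t_1^{-1}\sum_{x\notin A}\tau_xf(x)^2$ among
the functions equal to $1$ on $A$. Comparing with $f=\mb 1_A$,
\begin{equation}
\label{energy}
\mc E(F)+\frac1{t_1}\sum_{x\notin A}\tau_xF(x)^2\;\le\;\sum_{x\in A}S_x
\;\le\;\min\Big\{\frac{Z\,\pi(A)}{t_0}\,,\;N|A|\,e^{bh_3}\Big\}\;.
\end{equation}
The first of the two bounds and \eqref{outside} give $\bar
F^2\,\pi(A^c)\le(4+2N^2)\,\pi(A)$. Hence $\bar F\le1/N$ by \eqref{top}. The
second bound and Proposition \ref{good}(ii) give, for $z\in\mc C$,
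\begin{equation*}
[F(z)-\bar F]^2\;\le\;N^{C_1+1}\,|A|\,e^{-b(h_2-h_3)}\;\le\;N^{-2}\;.
\end{equation*}
Therefore $F\le2/N$ on the core.

Let $y$ be a point where $F$ attains its maximum over $A^c$. We may assume
that $F(y)>2/N$. Since $(\mc LF)(y)>0$, the site $y$ has a neighbor in $A$. As
$A\subset\mc R$, this neighbor is unique, $g_y\le h_3$, and $y$ has at least
$q$ neighbors in $\mc C$. The jump rate from $y$ to each of the latter is at
least $1/2$, and all rates are at most $1$. Hence
\begin{equation*}
0\;<\;(\mc LF)(y)\;\le\;1-\frac q2\Big[F(y)-\frac2N\Big]\;,
\end{equation*}
so that $F(y)\le3/q$. To conclude, note that $\mb P_z[H_A\le t_1]\le e\,F(z)$.
\end{proof}

The trace of $X$ on $A^c$ is the process obtained by deleting the time spent
in $A$. It is a Markov process, reversible with respect to
$\pi(\,\cdot\mid A^c)$. With the weights $\tau_x$ as reference measure, its
Dirichlet form at $f$ is the least value of $\mc E$ over the extensions of $f$
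to $V$; see \cite{bl}.

\begin{lemma}
\label{mix}
$\max_{z\notin A}\,\sup_{t\ge t_1}\Vert P_t(z,\cdot)-\pi\Vert=o(1)$.
\end{lemma}

\begin{proof}
By \eqref{outside}, the trace process has spectral gap at least $1/(2t_0)$. By
Proposition \ref{good}(iii), its invariant measure gives mass at least
$e^{-CN}$ to each site. From any starting point, its law at time $t_1$ is thus
within $e^{CN}e^{-N^2/2}$ of $\pi(\,\cdot\mid A^c)$. On $\{H_A>t_1\}$ the trace
process coincides with $X$ at time $t_1$. By Lemma \ref{hit},
\begin{equation*}
\Vert P_{t_1}(z,\cdot)-\pi\Vert\;\le\;9/q+e^{CN-N^2/2}+\pi(A)\;.
\end{equation*}
The distance to $\pi$ is nonincreasing in time, which completes the proof.
\end{proof}

\subsection{Convergence to equilibrium}

\begin{proof}[Proof of Theorem \ref{t4}]
Let $t\ge\theta_N/N=N^2t_1$. If $x\notin A$, then $e^{-t/T_x}\le e^{-N^4}$, and
the assertion follows from Lemma \ref{mix}.

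Let $x\in A$. The process leaves $x$ at an exponential time $\zeta$ of rate
$\rho=\sum_{y\sim x}r(x,y)$, and it then jumps to a site outside $A$. By
\eqref{exit}, $(1+1/q)^{-1}\le\rho\,T_x\le1$. Hence $\mb
P_x[\zeta>t]=e^{-t/T_x}+o(1)$, uniformly in $t$ and $x$. Next,
\begin{equation*}
\mb P_x[\,t-t_1<\zeta\le t\,]\;\le\;t_1\,\rho\,e^{-\rho(t-t_1)}
\;\le\;\frac{t_1}{t-t_1}\;=\;o(1)\;.
\end{equation*}
Finally, by the strong Markov property and Lemma \ref{mix}, the law of $X_t$
given $\{\zeta\le t-t_1\}$ is within $o(1)$ of $\pi$. This proves the first
assertion.

Since $\pi(x_1)\to0$, it follows that $d(t)=e^{-t/T^{(1)}}+o(1)$ in
probability, uniformly over $t\ge\theta_N/N$. By Theorems \ref{t1} and
\ref{t2}, $\lambda_1T^{(1)}\to1$ and $\theta_N\lambda_1$ is tight. Hence
$d(s/\lambda_1)\to e^{-s}$ for each $s>0$. As $d$ is nonincreasing,
$\lambda_1\,t_{\rm mix}(\eta)\to\log(1/\eta)$.
\end{proof}

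\end{document}
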